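\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mX}{\mathcal{X}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CB}{\mathrm{CB}}

\title{Local Breadth in Language Generation:\\ A Pairing Proof of the Banach Density Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In language generation in the limit, an algorithm watches an enumeration of an unknown language and must eventually produce only new members of it. Kleinberg and Wei proved that if the collection of candidate languages has finite Cantor--Bendixson rank, the outputs can be made to have lower Banach density $1/2$ in the true language, and that for some collections of infinite rank density $0$ can be forced.

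We give a self-contained proof of the finite-rank theorem that takes about a page. At each step the algorithm splits a new finite set of strings into pairs, never revises those pairs, and answers a revealed string with its partner. The proof covers every target of finite point rank, with no assumption on the rest of the collection, and gives an explicit error term. We also give short proofs of the zero-density theorem in one dimension and of the zero-density theorem for a single known language in the plane.
\end{abstract}

\section{Introduction}

One way to study language generation without committing to a model architecture is to treat it as a game. The game considered here is due to Kleinberg and Mullainathan \cite{KM} and descends from the identification model of Gold \cite{Gold} and Angluin \cite{Angluin}. Both players know a countable collection $\mX=\{L_1,L_2,\dots\}$ of infinite languages. An adversary picks a target $K\in\mX$ and reveals all of its strings in some order $w_1,w_2,\dots$. After seeing $S_t=\{w_1,\dots,w_t\}$, the algorithm outputs a string $o_t$. It \emph{generates in the limit} if, for every target and every enumeration, $o_t\in K\setminus S_t$ for all large $t$. Every countable collection admits such an algorithm \cite{KM}.

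\subsection{Central question: how much breadth does validity allow?}

A valid algorithm may still produce only a tiny part of $K$. Kleinberg and Wei \cite{KW1} proposed to measure breadth by the density in $K$ of the output set $O=\{o_1,o_2,\dots\}$. When density is measured on initial segments of $K$, the best guarantee is $1/2$ for every countable collection \cite{KW2}. Cai, Li, Shen, Wang and Zhang \cite{Cai} later found a simpler proof of that result.

\subsection{Local breadth and sparse holes}

Initial segments do not detect a long stretch of $K$, far from the origin, in which nothing is generated. Lower Banach density does, since it examines every long stretch. For this measure, Kleinberg and Wei \cite{KW3} discovered that the answer depends on a topology on $\mX$. Their main theorem recovers the guarantee $1/2$ when $\mX$ has finite Cantor--Bendixson rank, and a companion construction shows that without this hypothesis the guarantee can fall to $0$. The purpose of this paper is to prove both statements by short, direct arguments.

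\section{Main Results Overview}

\subsection{The results in detail}

The definitions are collected in Section~\ref{sec:defs}. The three theorems below are due to Kleinberg and Wei, and our contribution is their proofs. We begin in one dimension with the negative statement.

\begin{thm}\label{thm:zero}
There is a countable collection of infinite subsets of $\N$, containing $\N$, such that every algorithm that generates in the limit has $\delta_B(O,\N)=0$ on some enumeration of $\N$.
\end{thm}

The main theorem is the positive one. We prove it in the stronger form of \cite{KW4}, in which only the target needs to have finite rank.

\begin{thm}[Main theorem]\label{thm:main}
For every countable collection $\mX$ of infinite subsets of $\Z$, there is an algorithm that generates in the limit and has the following property. If the target $K$ has finite point rank $\rho$, then for every enumeration of $K$ there is a constant $c$ such that
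\[
|O\cap J|\ \ge\ \frac{|J|}{2}-(\rho+1)\log_2|J|-c
\qquad\text{for every relative interval $J$ of $K$.}
\]
In particular, if $\mX$ has finite Cantor--Bendixson rank, then $\delta_B(O,K)\ge 1/2$ for every $K\in\mX$ and every enumeration. The constant $1/2$ is optimal.
\end{thm}

In higher dimensions, density zero can be forced even when the target is known.

\begin{thm}\label{thm:plane}
For every $d\ge2$ there is an infinite $K\subseteq\Z^d$ such that every algorithm that generates in the limit for $\mX=\{K\}$ has $\delta_B(O,K)=0$ on some enumeration of $K$.
\end{thm}

The paper \cite{KW3} also states a $1/2-\epsilon$ bound for a different, filtered density in dimensions $d\ge2$. That result is not reproved here.

\subsection{Proof ideas}

If $K$ were known, the algorithm could pair up neighboring elements of $K$ and answer each revealed string with its partner. It would get one string from every pair, and hence about half of every interval.

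The same strategy works given only a short nested list of languages that includes $K$. Sort the strings by which members of the list contain them, and pair neighbors within each class. The partner of a string of $K$ is then in $K$, whichever member of the list $K$ is. Finite rank supplies such a list at all late times.

The list may keep changing forever, so each list is used only once. At step $t$ we use the current list to pair a finite block of new strings, and those pairs are permanent. The blocks grow so quickly that an interval meets few of them. No two lists ever have to be compared.

\subsection{Proof novelty and comparison with prior work}

\paragraph{Earlier proofs.}
We know of two proofs of the main theorem. The original one \cite{KW3} starts from the algorithm of \cite{KW1}, which guesses $K$ correctly infinitely often. It arranges $\mX$ in a tree, pulls successive guesses back to common ancestors, and grows pods around the inputs. It then bounds the number of changes that can affect an interval and reduces the density estimate to a game with a nearest-point strategy.

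In \cite{KW4} the theorem is a short corollary of a deeper result, an exact formula for the optimal density of every target. That formula is expressed through obstruction trees and a topology on histories of refinements, and the generator attaining it maintains localized states. The proof here does not give the formula. In return it needs no trees, histories or auxiliary game, it does not track changes of hypothesis, and it quotes no earlier theorem.

\paragraph{Borrowed ideas.}
Our list is the critical chain of \cite{KM}, in the greedy form of \cite{Cai}, restricted by tell-tale sets in the sense of Angluin \cite{Angluin}. With this restriction it is essentially the list identification algorithm of Charikar, Pabbaraju and Tewari \cite{CPT}. Pairing strategies are classical in positional games \cite{HJ,Beck}. Counting pairs inside the layers of a descending chain is the basis of the pairing score in \cite{KW4}, which is the work closest to ours. Reserving blocks online and playing separately in each is used for prefix density in \cite{Cai}. What we add is the observation that freezing the whole current list on one new block per step already proves the theorem.

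\paragraph{The lower bounds.}
For Theorem~\ref{thm:zero} we use a simplified form of the family in \cite{KW3}. As in \cite{KW3,KW4}, the adversary descends a chain of languages and then climbs back up. We organize this with the locking sequences of Blum and Blum \cite{BB}. The proof of Theorem~\ref{thm:plane} in \cite{KW3} relies on a coloring theorem of Chen, Pach, Szegedy and Tardos \cite{CPST}. We replace it by the binary tree game, a standard extremal example for the Erd\H{o}s--Selfridge theorem (see \cite{Beck}), together with the familiar fact that a tree order is the intersection of two linear orders.

\subsection{Extensions: generation speed and window densities}

With $C$ outputs per step, groups of size $C+1$ take the place of pairs and give the optimal density $C/(C+1)$. The same algorithm also handles the $f$-window densities of \cite{KW3}. For finite-valued $f$ it needs no rank hypothesis at all, which corrects one statement of that paper. Both extensions are in Section~\ref{sec:ext}.

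\section{Basic definitions for density and topology}\label{sec:defs}

We write $\N=\{1,2,\dots\}$ and list $\mX$ without repetitions. If $\mX$ is finite, $L_1,\dots,L_t$ means those of these languages that exist. As in \cite{KW3}, algorithms are deterministic, may depend on $\mX$, and are subject to no computational restriction. A string is \emph{unused} if it has so far been neither revealed nor output. Our algorithm tolerates repetitions in the enumeration, and our adversaries never repeat a string, so the results hold under either convention.

\subsection{Lower Banach density}

\begin{defn}
For an infinite $K\subseteq\Z^d$, the \emph{lower Banach density} of $O$ in $K$ is
\[
\delta_B(O,K)=\liminf_{|K\cap R|\to\infty}\frac{|O\cap K\cap R|}{|K\cap R|},
\]
where $R$ runs over finite axis-parallel boxes.
\end{defn}

For $d=1$, the nonempty sets $K\cap R$ are called the \emph{relative intervals} of $K$. They are the finite runs of consecutive elements of $K$.

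\subsection{The topology on a language collection}

The topology of \cite{KW1,KW3} on $\mX$ has the basic open sets
\[
U_{M,F}=\{L\in\mX: F\subseteq L\subseteq M\}\qquad(M\in\mX,\ F\text{ finite}).
\]
Let $\mX^{(0)}=\mX$, and obtain $\mX^{(i+1)}$ by deleting the isolated points of $\mX^{(i)}$. A language $L\in\mX^{(i)}\setminus\mX^{(i+1)}$ has \emph{point rank} $\CB(L)=i$. The collection has \emph{finite Cantor--Bendixson rank} if $\mX^{(r)}=\emptyset$ for some integer $r$, in which case all point ranks are less than $r$.

We use just one consequence of this definition. If $\CB(L)=i$ is finite, some $U_{M,F}$ contains $L$ and no other member of $\mX^{(i)}$. Put $T_L=F$, a finite subset of $L$. Any $L'\in\mX$ with $T_L\subseteq L'\subsetneq L$ lies in $U_{M,F}$, and therefore lies outside $\mX^{(i)}$. That is,
\begin{equation}\label{eq:telltale}
T_L\subseteq L'\subsetneq L\quad\Longrightarrow\quad \CB(L')<\CB(L).
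\end{equation}
If $L$ has no finite point rank, put $T_L=\emptyset$.

\section{Density results in one dimension}

\subsection{Infinite rank: forcing lower Banach density zero}\label{sec:zero}

All adversaries in this paper work in finite stages $n=1,2,\dots$. Each stage ends by revealing the first unrevealed string in a fixed listing of $K$, which ensures that all of $K$ is enumerated. The adversary \emph{captures} a string if it reveals that string while it is unused. Outputting a captured string is an error. So against an algorithm that generates in the limit, the strings captured in stage $n$ lie outside $O$ for all large $n$.

A \emph{sample of $L$} is a finite sequence of distinct elements of $L$. It \emph{locks} $L$ if, after every longer sample of $L$ that extends it, the algorithm outputs an unrevealed element of $L$.

\begin{lem}\label{lem:lock}
If the algorithm generates in the limit and $L\in\mX$, then every sample of $L$ extends to one that locks $L$.
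\end{lem}

\begin{proof}
Otherwise every extension of the given sample within $L$ has a further extension within $L$ that ends in an error. Alternately take such an extension and append the least missing element of $L$. This enumerates $L$ and produces infinitely many errors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
For $a\ge1$ let $P_a=\{k^2+j: k\ge1,\ 0\le j<a\}$, and take the countable collection
\[
\mX=\{\N\}\cup\{P_a\cup F: a\ge1,\ F\subseteq\N\text{ finite}\}.
\]
The target is $\N$. It suffices to capture $n$ consecutive integers in stage $n$.

For $a=n,n-1,\dots,1$ in turn, let $M_a$ be the union of $P_a$ with the set of strings revealed so far, and extend the current sample to one that locks $M_a$. Then $M_n\supseteq\dots\supseteq M_1$, and all strings revealed up to this point lie in $M_1$.

Choose $k\ge n$ with $k^2$ larger than every string used so far, and let $J=\{k^2,\dots,k^2+n-1\}$. For each $a\le n$, the set $M_a\cap J$ consists of the first $a$ points of $J$. Reveal $J$ in increasing order. After its $a$-th point, the sample lies in $M_a$ and extends a sample that locks $M_a$. The output is therefore an unrevealed element of $M_a$, and no such element lies in $J$. Hence all of $J$ is captured.
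\end{proof}

\subsection{Finite rank: the optimal lower Banach density}

\subsubsection{Algorithm}

The algorithm maintains finite sets $\emptyset=V_0\subseteq V_1\subseteq\cdots$. On receiving $w_t$ it does the following.

\begin{enumerate}
\item \textbf{List.} Build a chain $\mC_t$ from scratch by scanning $L_1,\dots,L_t$ in order. Append $L_i$ if $T_{L_i}\subseteq S_t\subseteq L_i$ and $L_i$ is a proper subset of every language already appended.

\item \textbf{Block.} Obtain $V_t$ from $V_{t-1}$ by adding $w_t$ and every relative interval of any of $L_1,\dots,L_t$ that meets $V_{t-1}$ and has at most $2^t$ points. The \emph{block} of step $t$ is the finite set $B_t=V_t\setminus V_{t-1}$.

\item \textbf{Pairs.} Split $B_t$ into \emph{cells}, placing two strings in the same cell when they belong to exactly the same members of $\mC_t$. In each cell, taken in increasing order, pair the first string with the second, the third with the fourth, and so on. The last string may stay unpaired. Cells and pairs are never changed afterwards.

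\item \textbf{Output.} If $w_t$ has an unused partner, output it. Otherwise output any unused string of the last member of $\mC_t$, or any unused string if $\mC_t$ is empty.
\end{enumerate}

The blocks are disjoint, and they cover $K$ because $S_t\subseteq V_t$.

\subsubsection{Validity guarantee}

Fix the target $K=L_z$ and its enumeration. Choose $t_0\ge z$ so that $S_{t_0}$ contains $T_K$ and, for each $i<z$ with $K\not\subseteq L_i$, a string of $K\setminus L_i$. Call the block $B_t$ and its cells \emph{late} if $t>t_0$.

\begin{lem}\label{lem:list}
For $t>t_0$ we have $K\in\mC_t$, so every late cell that meets $K$ is contained in $K$. If $K$ has finite point rank $\rho$, then at most $\rho+1$ cells of each late block meet $K$.
\end{lem}

\begin{proof}
A language appended before the scan reaches $K$ contains $S_t$, so it is a proper superset of $K$ by the choice of $t_0$. Since $T_K\subseteq S_t\subseteq K$, the scan appends $K$.

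Consecutive members $L,L'$ of $\mC_t$ satisfy $T_L\subseteq S_t\subseteq L'\subsetneq L$. If $\CB(K)=\rho$, then by \eqref{eq:telltale} the ranks strictly decrease from $K$ onward, so at most $\rho$ members follow $K$. As the chain is nested, the cell of a string of $K\cap B_t$ is determined by how many of these members contain it.
\end{proof}

Validity follows for every target. All outputs are unused, so they are unrevealed and distinct. For $t>t_0$ the last member of $\mC_t$ is contained in $K$, and if $w_t$ has a partner in a late cell, that partner is in $K$. Thus after step $t_0$ any output outside $K$ lies in the finite set $V_{t_0}$, and there are only finitely many such outputs.

\subsubsection{Density guarantee}

\begin{lem}\label{lem:count}
If a relative interval $J$ of $K$ meets $N$ late cells, then
\[
|O\cap J|\ \ge\ \frac{|J|-|V_{t_0}|}{2}-N .
\]
\end{lem}

\begin{proof}
First, every pair $\{x,y\}\subseteq K$ contains an output. Say the pair lies in $B_s$, and $x$ is the first of the two to be revealed, at step $t$. Since $x\notin V_{s-1}\supseteq S_{s-1}$, we have $t\ge s$, so the pair exists when $o_t$ is chosen. Either $y$ was output earlier, or it is unused and $o_t=y$.

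Now let $D$ be a late cell that meets $J$. Since $D\subseteq K$, the set $D\cap J$ is a run of consecutive elements of $D$. Every string of this run, except possibly the first and the last, has its partner in the run. So all but at most $|V_{t_0}|+2N$ strings of $J$ belong to pairs contained in $J$, and each of these pairs contains an output.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $J$ be a relative interval of $K$ with $n\ge2$ points. Suppose it meets a late block. Let $B_s$ be the first such block, and put $t=s+\lceil\log_2 n\rceil$. Then $J$ meets $V_{t-1}$, $n\le2^t$ and $z\le t$, so $J\subseteq V_t$ by the block rule. Hence $J$ meets at most $t-s+1\le\log_2n+2$ late blocks. Lemmas~\ref{lem:list} and~\ref{lem:count} give
\[
|O\cap J|\ \ge\ \frac{n-|V_{t_0}|}{2}-(\rho+1)(\log_2 n+2).
\]
This also holds trivially for $n=1$, and it is the stated bound with $c=|V_{t_0}|/2+2(\rho+1)$. Dividing by $n$ gives $\delta_B(O,K)\ge1/2$.

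For optimality, take any target and any algorithm that generates in the limit. In stage $n$ the adversary picks a relative interval of $n$ unused strings and reveals unused strings of it until none remain. It captures at least half of them, so $\delta_B(O,K)\le1/2$.
\end{proof}

\subsection{Generation speed and $f$-window densities}\label{sec:ext}

An algorithm has \emph{speed} $C$ if it may output up to $C$ strings per step.

\begin{cor}
At speed $C$, one algorithm generates in the limit and achieves $\delta_B(O,K)\ge C/(C+1)$ for every target of finite point rank, and this is optimal. Theorem~\ref{thm:zero} holds at every speed.
\end{cor}

\begin{proof}
Divide each cell into groups of $C+1$ consecutive strings, leaving at most $C$ at the end. Output all unused members of the group of $w_t$, and if there are none, fall back on $\mC_t$ as before. The validity proof is unchanged. A group inside $K$ contains at least $C$ outputs once one of its members is revealed. For each late cell $D$, all but at most $2C$ strings of $D\cap J$ belong to groups contained in $J$. Hence $|O\cap J|\ge\frac{C}{C+1}(|J|-|V_{t_0}|-2CN)$, where again $N\le(\rho+1)(\log_2|J|+2)$.

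The adversary in the optimality argument captures at least $n/(C+1)$ of its $n$ strings. The proof of Theorem~\ref{thm:zero} does not depend on the number of outputs per step.
\end{proof}

Now let the languages be subsets of $\N$, and let $f:\N\to\N\cup\{\infty\}$ be nondecreasing. The \emph{$f$-window density} $\delta_f(O,K)$ is defined like $\delta_B(O,K)$, using only those relative intervals $J$ that begin among the first $f(|J|)$ elements of $K$. Clearly $\delta_f\ge\delta_B$, so the finite-rank guarantees hold for every $f$. When $f$ takes only finite values, more is true.

\begin{cor}\label{cor:window}
Let $f:\N\to\N$ be nondecreasing. For every countable collection of infinite subsets of $\N$, some algorithm generates in the limit and achieves $\delta_f(O,K)\ge1/2$ for every target.
\end{cor}

\begin{proof}
In the block rule, also add to $V_t$ the first $f(t^3)+t^3$ elements of each of $L_1,\dots,L_t$. This affects neither validity nor Lemmas~\ref{lem:list} and~\ref{lem:count}. Let $J$ be an admissible relative interval with $n\ge z^3$ points, and put $t=\lceil n^{1/3}\rceil$. Then $J\subseteq V_t$. The chain $\mC_s$ has at most $s$ members, so at most $s$ cells of a late block $B_s$ meet $K$. Lemma~\ref{lem:count} therefore applies with $N\le t^2=o(n)$.
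\end{proof}

The case $f\equiv1$ is the prefix-density theorem of \cite{KW2}. The paper \cite{KW3} asserts an $f$-window version of Theorem~\ref{thm:zero} for every unbounded $f$. By Corollary~\ref{cor:window}, that assertion must be restricted to functions that take the value $\infty$. For these, $\delta_f=\delta_B$ and the assertion is Theorem~\ref{thm:zero}. The underlying reason is that the adversary can prescribe the length of a hole but cannot bound how far out it lies.

\section{Higher dimensions: the geometric obstruction}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
It suffices to treat $d=2$, since further coordinates can be set to zero. For $m\ge1$, let $W_m$ be the tree of binary words of length less than $m$. Order $W_m$ lexicographically in two ways, once with $0<1$ and once with $1<0$, each time placing a word before its extensions. Let $\alpha(v),\beta(v)\in\{0,\dots,2^m-2\}$ be the positions of $v$ in these orders. The orders disagree on any two words neither of which is a prefix of the other. So $u$ is a prefix of $v$ exactly when $\alpha(u)\le\alpha(v)$ and $\beta(u)\le\beta(v)$.

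Place $v\in W_m$ at the point $(2^m+\alpha(v),\,2^m+\beta(v))$, and let $K$ be the set of all these points for all $m$. The trees occupy the disjoint squares $[2^m,2^{m+1})^2$. Hence the rectangle
\[
R_v=[2^m,\,2^m+\alpha(v)]\times[2^m,\,2^m+\beta(v)]
\]
meets $K$ exactly in the path from the root of $W_m$ to $v$.

The adversary works in stages, as in Section~\ref{sec:zero}. In stage $n$ it picks an entirely unused tree $W_m$ with $m\ge n$ and reveals the root. The next output lies in at most one of the two subtrees below the root, so the adversary can continue in the same way in an entirely unused subtree. It thus captures the whole path to some leaf $v$. For all large $n$, the rectangle $R_v$ contains $m\ge n$ points of $K$, and none of them is in $O$.
\end{proof}

\section{Concluding Remarks}

The topology enters the proof of the main theorem only through \eqref{eq:telltale}, which bounds the number of cells of a late block that meet the target. Without such a bound, a long interval can have each of its strings in a different cell and so contain no pair. The languages $M_n\supseteq\dots\supseteq M_1$ in the proof of Theorem~\ref{thm:zero} divide an interval in exactly this way.

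Lemma~\ref{lem:list} and the validity argument do not use the order on the strings. Dimension one matters for the density bound, where an interval cuts at most two pairs of a cell. A rectangle can cut many, so a comparably short treatment of filtered density in higher dimensions would need a different strategy inside each cell.

\begin{thebibliography}{99}

\bibitem{Angluin}
D.~Angluin. Inductive inference of formal languages from positive data. \emph{Information and Control}, 45:117--135, 1980.

\bibitem{Beck}
J.~Beck. \emph{Combinatorial Games: Tic-Tac-Toe Theory}. Cambridge University Press, 2008.

\bibitem{BB}
L.~Blum and M.~Blum. Toward a mathematical theory of inductive inference. \emph{Information and Control}, 28:125--155, 1975.

\bibitem{Cai}
Z.~Cai, S.~Li, Y.~Shen, K.~Wang, and P.~Zhang. Dense language generation made simple: Deterministic, randomized, and multi-order algorithms. arXiv:2608.01320, 2026.

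\bibitem{CPT}
M.~Charikar, C.~Pabbaraju, and A.~Tewari. A characterization of list language identification in the limit. arXiv:2511.04103, 2025.

\bibitem{CPST}
X.~Chen, J.~Pach, M.~Szegedy, and G.~Tardos. Delaunay graphs of point sets in the plane with respect to axis-parallel rectangles. \emph{Random Structures \& Algorithms}, 34:11--23, 2009.

\bibitem{Gold}
E.~M. Gold. Language identification in the limit. \emph{Information and Control}, 10:447--474, 1967.

\bibitem{HJ}
A.~W. Hales and R.~I. Jewett. Regularity and positional games. \emph{Transactions of the American Mathematical Society}, 106:222--229, 1963.

\bibitem{KM}
J.~Kleinberg and S.~Mullainathan. Language generation in the limit. In \emph{Advances in Neural Information Processing Systems}, 2024.

\bibitem{KW1}
J.~Kleinberg and F.~Wei. Density measures for language generation. In \emph{FOCS}, 2025. arXiv:2504.14370.

\bibitem{KW2}
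J.~Kleinberg and F.~Wei. Language generation and identification from partial enumeration: Tight density bounds and topological characterizations. In \emph{STOC}, 2026. arXiv:2511.05295.

\bibitem{KW3}
J.~Kleinberg and F.~Wei. Validity, sparse holes, and breadth in language generation: Banach density, topology, and geometry. arXiv:2604.02385, 2026.

\bibitem{KW4}
J.~Kleinberg and F.~Wei. Characterizing local breadth in language generation. arXiv:2611.14887, 2026.

\end{thebibliography}

\end{document}
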